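\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ZZ}{\mathrm{Zer}}
\newcommand{\RR}{\mathrm{Reali}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An elementary proof of multi-degree bounds]{An elementary proof of the multi-degree bounds on the Betti numbers of real varieties and semi-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

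\begin{abstract}
Basu and Rizzie bounded the Betti numbers of real varieties and semi-algebraic sets in terms of the degrees of the defining polynomials in several blocks of variables. We give a short proof of their bounds which stays in real affine space. It uses the Morse inequalities for one polynomial, a dimension count, and the Mayer--Vietoris sequence. The resulting bounds are smaller and hold for every field of coefficients. The same method gives their bounds for total degree, for partially quadratic polynomials, and for two polynomials of different degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over a real closed field $\R$, and take homology with coefficients in an arbitrary field $\F$. For a semi-algebraic set $S\subset\R^k$ we write $b_i(S)=\dim_\F \mathrm{H}_i(S,\F)$ and $b(S)=\sum_i b_i(S)$.

\subsection{Background}

A real variety $V\subset\R^k$ defined by polynomials of degree at most $d$ satisfies $b(V)\le d(2d-1)^{k-1}$, by the work of Ole\u{\i}nik and Petrovski\u{\i} \cite{OP}, Thom \cite{Thom} and Milnor \cite{Milnor}. Analogues for closed semi-algebraic sets and for sign conditions were obtained in \cite{Basu,BPR}. For few quadratic or partially quadratic polynomials, bounds that are polynomial in the number of quadratic variables were obtained in \cite{Barvinok,BPaR}.

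Basu and Rizzie \cite{BR} refined these results by giving each block of variables its own degree. Building on \cite{BLR}, they deform the given polynomials over a field of Puiseux series into generic systems, and use duality and the Smith inequality to pass to complex complete intersections. They then evaluate Khovanski\u{\i}'s mixed volume formula for the Euler characteristic, and estimate the resulting alternating sums. The semi-algebraic case is obtained by adapting proofs from \cite[Chapter 7]{BPRbook}. We know of no other proof of their theorem.

The purpose of this paper is to give a direct proof which needs none of this machinery. It occupies \S\ref{sec:prelim} and \S\S\ref{subsec:varieties}--\ref{subsec:multi}, and includes the reduction of the semi-algebraic case and the B\'ezout-type inequality that is used.

\subsection{Prior results}

\subsubsection{Notation}

\begin{notation}
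The $k$ variables are divided into $p$ non-empty blocks, of sizes $\kk=(k_1,\ldots,k_p)$. A polynomial has \emph{multi-degree at most} $\dd=(d_1,\ldots,d_p)$ if its degree in the $r$-th block is at most $d_r$ for every $r$. We put
\[
\dd^{\kk}=d_1^{k_1}\cdots d_p^{k_p},\qquad \binom{k}{\kk}=\frac{k!}{k_1!\cdots k_p!}.
\]
\end{notation}

\begin{notation}
Let $\cQ=\{Q_1,\ldots,Q_\ell\}$ and $\cP=\{P_1,\ldots,P_s\}$ be families of polynomials, with $\ell,s\ge1$. The set of common zeros of $\cQ$ in $\R^k$ is $\ZZ(\cQ)$. For $\sigma\in\{0,1,-1\}^s$, the set of points at which each $P_j$ has sign $\sigma_j$ is $\RR(\sigma)$. A set is \emph{$\cP$-closed} if it is defined by a formula built from atoms $P_j\ge0$ and $P_j\le0$ using only conjunctions and disjunctions.
\end{notation}

\subsubsection{The multi-degree bounds}

Let $\dd'$ be obtained by rounding each $d_r$ up to an even integer, and set
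\[
G_\gen(\dd,j)=1+(-1)^{k-j+1}+(k-j+2)^2\binom{k}{j-1}\binom{k}{\kk}^{-1}\frac{(1+p)^{3k-j+1}}{p(p+2)}\,\dd^\kk,
\]
\[
G_{\min}(\ell)=\min\Bigl\{3+\sum_{j=1}^k\binom{\ell}{j}2^j\bigl(G_\gen(\dd',j)+G_\gen(\dd',j+1)\bigr),\ \tfrac12G_\gen(2\dd,1)\Bigr\}.
\]

\begin{theorem}[{\cite[Theorems 12 and 13]{BR}}]\label{thm:BR}
Let $\F=\mathbb{Z}_2$, and let the polynomials in $\cQ$ and $\cP$ have multi-degree at most $\dd$, with all $d_r\ge2$. Then
\[
b(\ZZ(\cQ))\le G_{\min}(\ell)\le O(1)^kp^{3k}\dd^\kk.
\]
For $0\le i\le k-1$, and for every $\cP$-closed set $S$,
\[
\sum_\sigma b_i(\RR(\sigma))\le\sum_{j=1}^{k-i}\binom sj4^jG_{\min}(j),\qquad
b(S)\le\sum_{i=0}^k\sum_{j=1}^{k-i}\binom{s+1}{j}6^jG_{\min}(j).
\]
\end{theorem}

\subsubsection{Sources of the method}

The ingredients of our proof are classical, and our contribution lies in the way they are combined. The polynomial \eqref{eqn:F} is essentially the one used by Milnor \cite{Milnor}, and it also appears in \cite{BR}. Both papers study one of its level hypersurfaces. We count its critical points in the ambient space, an idea that goes back to Petrovski\u{\i} \cite{Petrovskii} and Thom \cite{Thom}. For the number of connected components, Rojas \cite{Rojas} proved bounds of the same shape as ours in terms of volumes of Newton polytopes.

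Lemma \ref{lem:count} is a special case of the multihomogeneous B\'ezout inequality. Its proof is a Hilbert function argument in the spirit of \cite{Khovanskii,Wooley}. Cutting along nearby level sets and applying the Mayer--Vietoris sequence is the method of \cite{Basu,BPR}. Treating multipliers as a separate block of variables is familiar from \cite{ST}.

We state our results in \S\ref{sec:main}, collect the tools in \S\ref{sec:prelim}, and give the proofs in \S\ref{sec:proofs}. Two polynomials of different degrees are treated in \S\ref{sec:two}. The results of \cite{BR} that we do not recover are listed in \S\ref{sec:open}.

\section{Main Results}\label{sec:main}

\subsection{Sets defined by polynomials of bounded multi-degree}

\begin{theorem}\label{thm:main}
Let the polynomials in $\cQ$ and $\cP$ have multi-degree at most $\dd$, where the $d_r$ are positive integers, and put
\[
\beta=2^{k-1}\binom{k}{\kk}\dd^\kk.
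\]
Then, for every field $\F$, every $0\le i\le k$, and every $\cP$-closed set $S$,
\begin{align}
b(\ZZ(\cQ))&\le\beta,\label{eqn:main1}\\
\sum_\sigma b_i(\RR(\sigma))&\le1+\sum_{j=1}^{k-i}4^j\binom sj\beta,\label{eqn:main2}\\
b(S)&\le1+\sum_{j=1}^{k}4^j\binom sj\beta.\label{eqn:main3}
\end{align}
\end{theorem}

\begin{remark}[Theorem \ref{thm:main} implies Theorem \ref{thm:BR}]
Since $p\le k$, we have $(k+1)^2>p(p+2)$. Since $\binom k\kk\le p^k$, we have $(1+p)^{3k}\ge2^k\binom k\kk^2$. Hence
\[
G_\gen(\dd',1)\ge G_\gen(\dd,1)\ge2\beta,\qquad G_\gen(2\dd,1)\ge2^{k+1}\beta.
\]
All values of $G_\gen$ are non-negative, so $G_{\min}(j)\ge2\beta\ge\beta+1$ for every $j\ge1$. The three inequalities of Theorem \ref{thm:BR} follow term by term, the summand $1$ being absorbed by the term $j=1$. Also $\beta\le(2p)^k\dd^\kk$, so the factor $p^{3k}$ improves to $p^k$.
\end{remark}

\begin{remark}[Tightness]
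Take $k$ polynomials, each a product of $d_1+\cdots+d_p$ generic affine forms, of which $d_r$ are forms in the $r$-th block. They have exactly $\binom k\kk\dd^\kk$ common real zeros. So \eqref{eqn:main1} is optimal up to the factor $2^{k-1}$.
\end{remark}

\subsection{Sets defined by polynomials of bounded total degree}

\begin{theorem}\label{thm:total}
If the polynomials in $\cQ$ have degree at most $d$, where $d\ge1$, then
\[
b(\ZZ(\cQ))\le\min\Bigl\{\binom{k+\ell-1}{k}d^k,\ \frac{1+(2d-1)^k}{2}\Bigr\}.
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 11]{BR}, where the bound is also a minimum and has the same second entry. The first entry there is a sum of non-negative terms, and is at least $\sum_{j=1}^k2^j\binom\ell j\binom{k-1}{j-1}d^k$. By Vandermonde's identity, ours is this sum without the factors $2^j$.
\end{remark}

\subsection{Sets defined by partially quadratic polynomials}

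\begin{theorem}\label{thm:quadratic}
In the setting of Theorem \ref{thm:main}, suppose that $d_p=2$. Put
\[
\kappa=k-k_p,\qquad D=d_1^{k_1}\cdots d_{p-1}^{k_{p-1}},\qquad \beta_j=\tfrac12(2k+2)^{\min(j,k)}(2k)^\kappa D.
\]
\begin{enumerate}
\item We have $b(\ZZ(\cQ))\le\beta_\ell$.
\item In \eqref{eqn:main2} and \eqref{eqn:main3}, one may replace $\binom sj\beta$ by $\binom sj\beta_j$.
\item If $\cP$ consists of $s_1$ polynomials not involving the last block and $s_2$ others, one may instead replace $\binom sj\beta$ by
\[
\sum_{j_1+j_2=j,\ j_1\le\kappa}\binom{s_1}{j_1}\binom{s_2}{j_2}2^\kappa\beta_{j_2+1}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorems 16 and 18--21]{BR}. The bounds for $\ell$ equations given there are sums of non-negative terms, and the term of index $j=\min(\ell,k)$ is at least $(4k)^j(2k)^\kappa D\ge2\beta_\ell$. The semi-algebraic bounds there are built from these in the same way as ours, with coefficients that are at least as large.
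\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Real algebraic preliminaries}

Once the degrees, the number of polynomials and the formula are fixed, the sets under study form a semi-algebraic family defined over the real algebraic numbers. By Hardt triviality and the invariance of homology under real closed extension \cite[Chapters 5 and 6]{BPRbook}, the same Betti numbers occur in this family over every real closed field. We therefore assume from now on that $\R=\re$. A \emph{ball} is a closed ball $B_\rho$ of radius $\rho$ centered at the origin.

We use the following standard facts \cite[Chapter 9]{BCR}. A semi-algebraic set is locally contractible, and its Betti numbers are finite and vanish above its dimension. If $Z$ is semi-algebraic and $f:Z\to\re^j$ is a polynomial map, then $\dim f^{-1}(t)\le\dim Z-j$ for almost every $t$. Here a set of negative dimension is empty.

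\subsection{Topological preliminaries}

For compact semi-algebraic sets $Y$ and $Y'$, the Mayer--Vietoris sequence gives
\begin{align}
b_i(Y)+b_i(Y')&\le b_i(Y\cup Y')+b_i(Y\cap Y'),\label{eqn:MV1}\\
b(Y\cup Y')&\le b(Y)+b(Y')+b(Y\cap Y').\label{eqn:MV2}
\end{align}

The next lemma takes the place of infinitesimal perturbations.

\begin{lemma}\label{lem:sandwich}
For every locally closed semi-algebraic set $A\subset\re^k$, there are a compact set $K\subset A$ and an open set $N\supset A$ such that $b_i(A)\le b_i(U)$ for all $i$ whenever $K\subset U\subset N$.
\end{lemma}

\begin{proof}
Being locally compact and locally contractible, $A$ is a retract of an open set $N\subset\re^k$ \cite[IV.8.12]{Dold}. Let $K$ be the union of the supports of finitely many cycles spanning $\mathrm{H}_*(A)$. The composite
\[
\mathrm{H}_i(K)\to\mathrm{H}_i(U)\to\mathrm{H}_i(N)\to\mathrm{H}_i(A)
\]
is induced by the inclusion $K\subset A$, so it is onto.
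\end{proof}

In particular, $b(A)\le b(A\cap B)$ for every sufficiently large ball $B$.

\subsection{Counting non-degenerate zeros}

A zero of a map $\re^n\to\re^n$ is \emph{non-degenerate} if the Jacobian matrix is invertible there.

\begin{lemma}\label{lem:count}
Let $f_1,\ldots,f_n$ be real polynomials in $n$ variables, divided into blocks of sizes $\nn=(n_1,n_2,\ldots)$. Suppose that $f_m$ has multi-degree at most $w_m\ee$, where the $w_m$ and the entries of $\ee$ are positive reals. Then $f=(f_1,\ldots,f_n)$ has at most
\[
w_1\cdots w_n\binom n\nn\ee^\nn
\]
non-degenerate real zeros.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_\nu$ be distinct non-degenerate zeros, and choose polynomials $g_1,\ldots,g_\nu$ with $g_u(z_v)=\delta_{uv}$. We claim that the products $g_uf_1^{\alpha_1}\cdots f_n^{\alpha_n}$ are linearly independent.

A linear relation among them has the form $\sum_ug_u\cdot h_u(f)=0$, with polynomials $h_u$. By the inverse function theorem, for $y$ near $0$ there is a point $z_v(y)$ near $z_v$ with $f(z_v(y))=y$. Thus $\sum_ug_u(z_v(y))h_u(y)=0$ for every $v$. The matrix $\bigl(g_u(z_v(y))\bigr)$ is close to the identity, so each $h_u$ vanishes near $0$ and is therefore zero. This proves the claim.

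As $t\to\infty$, the number of products with $\sum_mw_m\alpha_m\le t$ is
\[
(\nu+o(1))\frac{t^n}{n!\,w_1\cdots w_n}.
\]
They all have multi-degree at most $t\ee+O(1)$, so they lie in a space of dimension $(1+o(1))\,t^n\ee^\nn/\prod_rn_r!$. Comparing these two numbers proves the lemma.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Summary of the method}

We approximate a variety by a sublevel set of one polynomial $F$. Since $\re^k$ is contractible, the Betti numbers of this set are bounded both by the critical points of $F$ inside it and by those outside it. Semi-algebraic sets are reduced to varieties by cutting along level sets, one polynomial at a time. Theorems \ref{thm:main}, \ref{thm:total} and \ref{thm:quadratic} then differ only in how the equation $\nabla F=0$ is written before Lemma \ref{lem:count} is applied.

\subsection{Varieties}\label{subsec:varieties}

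Let $V=\ZZ(\cQ)$ and $q=Q_1^2+\cdots+Q_\ell^2$. For $M>0$ and $a\in\re^k$, put
\begin{equation}\label{eqn:F}
F(x)=|x-a|^2+Mq(x).
\end{equation}
This function is proper and non-negative. Its critical points are the solutions of $g(x)=a$, where $g(x)=x+\frac M2\nabla q(x)$. By Sard's theorem they are non-degenerate for almost every $a$, and then they are finite in number by Lemma \ref{lem:count}.

\begin{lemma}\label{lem:approx}
Let $N$ be an open set containing $V\cap B_\rho$. There are $M,\eta>0$ such that
\[
V\cap B_\rho\subset\{F\le c\}\subset N
\]
whenever $|a|<\eta$ and $(\rho+\eta)^2<c<(\rho+2\eta)^2$.
\end{lemma}

\begin{proof}
By compactness, $V\cap B_{\rho+3\eta}\subset N$ for some $\eta>0$. Then $q$ is positive on the compact set $B_{\rho+3\eta}\setminus N$, and we choose $M$ with $Mq>(\rho+2\eta)^2$ on this set. On $V\cap B_\rho$ we have $F\le(\rho+\eta)^2<c$. If $F(x)\le c$, then $|x|<\rho+3\eta$ and $Mq(x)<(\rho+2\eta)^2$, so $x\in N$.
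\end{proof}

\begin{proposition}\label{prop:morse}
For every ball $B$ there are $M$ and $a$ such that $F$ has only non-degenerate critical points, and their number $\nu$ satisfies
\[
2b(V\cap B)\le1+\nu.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:sandwich} to $V\cap B$, and then Lemma \ref{lem:approx} to the resulting set $N$. Take $a$ to be a regular value of $g$, and $c$ a regular value of $F$. Then $U=\{F\le c\}$ satisfies $b(V\cap B)\le b(U)$.

Let $\nu_-$ and $\nu_+$ be the numbers of critical points with $F<c$ and with $F>c$. The Morse inequalities \cite[\S\S3 and 5]{MilnorMorse} give $b(U)\le\nu_-$ and $b(\re^k,U)\le\nu_+$. By the exact sequence of the pair,
\[
b(U)\le b(\re^k)+b(\re^k,U)\le1+\nu_+.
\]
Now add the two bounds on $b(U)$.
\end{proof}

\subsection{Semi-algebraic sets}

For Theorem \ref{thm:main}, only the case $Z=\re^k$ of the following proposition is needed.

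\begin{proposition}\label{prop:cut}
Let $Z\subset\re^k$ be a real variety of dimension $k'$. For each $J\subset\{1,\ldots,s\}$, let $\gamma_J$ be a number such that, for every ball $B$ and almost every $t\in\re^J$,
\begin{equation}\label{eqn:gamma}
b\bigl(Z\cap B\cap\{P_j=t_j\text{ for }j\in J\}\bigr)\le\gamma_J.
\end{equation}
Then, for every $i$ and every $\cP$-closed set $S$,
\[
\sum_\sigma b_i(Z\cap\RR(\sigma))\le\sum_{|J|\le k'-i}4^{|J|}\gamma_J,\qquad
b(Z\cap S)\le\sum_{|J|\le k'}4^{|J|}\gamma_J.
\]
\end{proposition}

\begin{proof}
In each part we shall choose a ball $B$, and then, for each $j$, a set $T_j$ of $n$ levels taken from prescribed open intervals. Write
\[
X=Z\cap B,\qquad H_j=P_j^{-1}(T_j),\qquad H_J=\bigcap_{j\in J}H_j,\qquad H_\emptyset=\re^k.
\]
The set $X\cap H_J$ is a disjoint union of $n^{|J|}$ sets of the form \eqref{eqn:gamma}. So almost every choice of levels satisfies, for all $J$,
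\begin{equation}\label{eqn:generic}
b(X\cap H_J)\le n^{|J|}\gamma_J,\qquad\dim(X\cap H_J)\le k'-|J|.
\end{equation}
We always make such a choice.

\smallskip
\emph{Sign conditions.} Apply Lemma \ref{lem:sandwich} to each $Z\cap\RR(\sigma)$, obtaining $K_\sigma$ and $N_\sigma$. Choose $B$ containing every $K_\sigma$, and $\delta>0$ such that $|P_j|\ge2\delta$ on $K_\sigma$ whenever $\sigma_j\ne0$. As $\eps\downarrow0$, the compact sets
\[
X\cap\{|P_j|\le\eps\text{ if }\sigma_j=0,\ \ \sigma_jP_j\ge\delta\text{ if }\sigma_j\ne0\}
\]
decrease to a subset of $Z\cap\RR(\sigma)$. Fix $\eps\in(0,\delta)$ so small that, for every $\sigma$, this set lies in $N_\sigma$. Choose $n=4$ levels with
\[
-2\delta<t_{j1}<-\delta,\qquad-\eps<t_{j2}<0<t_{j3}<\eps,\qquad\delta<t_{j4}<2\delta,
\]
and put
\[
E_j=P_j^{-1}\bigl((-\infty,t_{j1}]\cup[t_{j2},t_{j3}]\cup[t_{j4},\infty)\bigr).
\]
Choosing one of the three intervals for each $j$ splits $X\cap E_1\cap\cdots\cap E_s$ into disjoint compact sets $U_\sigma$, with $K_\sigma\subset U_\sigma\subset N_\sigma$.

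The closed sets $E_j$ and $P_j^{-1}([t_{j1},t_{j2}]\cup[t_{j3},t_{j4}])$ cover $\re^k$ and meet in $H_j$. So \eqref{eqn:MV1} gives
\[
b_i(Y\cap E_j)\le b_i(Y)+b_i(Y\cap H_j)
\]
for every compact semi-algebraic set $Y$. Using this for $j=1,\ldots,s$ in turn, we obtain
\[
\sum_\sigma b_i(Z\cap\RR(\sigma))\le b_i(X\cap E_1\cap\cdots\cap E_s)\le\sum_Jb_i(X\cap H_J).
\]
By \eqref{eqn:generic}, the terms with $|J|>k'-i$ vanish, and the others are at most $4^{|J|}\gamma_J$.

\smallskip
\emph{Closed sets.} Apply Lemma \ref{lem:sandwich} to $Z\cap S$, and choose $B\supset K$. Given $n=2$ levels $u_j<0<v_j$ for each $j$, define $S^*$ by replacing the atoms $P_j\ge0$ and $P_j\le0$ in the formula for $S$ with $P_j\ge u_j$ and $P_j\le v_j$. As the levels tend to $0$, the compact sets $X\cap S^*$ decrease to $X\cap S$. So for all small enough levels we have $K\subset X\cap S^*\subset N$, and hence $b(Z\cap S)\le b(X\cap S^*)$. Fix such levels.

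By \eqref{eqn:generic}, it suffices to prove the case $m=s$, $Y=X$ of the following claim. For every compact semi-algebraic set $Y$, and every set $S^*$ defined without negations from the relaxed atoms in $P_1,\ldots,P_m$,
\[
b(Y\cap S^*)\le\phi_m(Y):=\sum_{J\subset\{1,\ldots,m\}}2^{|J|}\,b(Y\cap H_J).
\]

We use induction on $m$. For $m=0$, the set $S^*$ is empty or is $\re^k$. For $m>0$, let $Y_-,Y_0,Y_+$ be the parts of $Y$ on which $P_m\le u_m$, $\,u_m\le P_m\le v_m$, and $P_m\ge v_m$. Define $S_-,S_0,S_+$ by giving the two atoms $(P_m\ge u_m,\ P_m\le v_m)$ the values (false, true), (true, true), and (true, false). There are no negations, so $S_\pm\subset S_0$. Therefore
\[
Y\cap S^*=(Y_-\cap S_-)\cup(Y_0\cap S_0)\cup(Y_+\cap S_+).
\]
The two outer sets are disjoint, and they meet the middle one in $Y_\pm\cap Y_0\cap S_\pm$. Write $\phi=\phi_{m-1}$, and note that $\phi$ is additive on disjoint compact sets. By \eqref{eqn:MV2} and the induction hypothesis, and then by \eqref{eqn:MV1} applied to each term of $\phi$,
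\begin{align*}
b(Y\cap S^*)&\le\phi(Y_-\cup Y_+)+\phi(Y_0)+\phi(Y\cap H_m)\\
&\le\phi(Y)+2\phi(Y\cap H_m)=\phi_m(Y).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:multi}

The partial derivatives of $F$ have multi-degree at most $2\dd$. By Lemma \ref{lem:count}, the number $\nu$ in Proposition \ref{prop:morse} is at most $2^k\binom k\kk\dd^\kk=2\beta$. Since $\beta$ is an integer, $b(V\cap B)\le\beta$ for every ball $B$. Taking $B$ large gives \eqref{eqn:main1}.

The same estimate applies to the polynomials $P_j-t_j$, $j\in J$. So we may use Proposition \ref{prop:cut} with $Z=\re^k$, $\gamma_\emptyset=1$, and $\gamma_J=\beta$ for $J\ne\emptyset$. This gives \eqref{eqn:main2} and \eqref{eqn:main3}. \qed

\subsection{Proofs of Theorems \ref{thm:total} and \ref{thm:quadratic}}

We use one further observation.

\begin{remark}\label{rem:avoid}
If $h$ is a non-zero polynomial, then $g(\ZZ(h))$ has measure zero. So, when choosing $a$, we may also require that $h$ vanish at no critical point of $F$.
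\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:total}]
The partial derivatives of $F$ have degree at most $2d-1$. So $\nu\le(2d-1)^k$, and Proposition \ref{prop:morse} gives the second bound.

For the first bound we may assume that $q$ is not constant. After renumbering the variables and the polynomials, $h=Q_1\,\partial_1q$ is non-zero. We choose $a$ as in Remark \ref{rem:avoid}. Introduce variables $\lambda_2,\ldots,\lambda_\ell$, and put
\[
G=\nabla Q_1+\sum_{j\ge2}\lambda_j\nabla Q_j,\qquad L=x-a+MQ_1G.
\]
Substituting $\lambda_j=Q_j/Q_1$ turns $L$ into $\frac12\nabla F$. So each critical point of $F$ gives a non-degenerate zero of the system
\[
\lambda_jQ_1-Q_j\quad(2\le j\le\ell),\qquad L_1,\ldots,L_k.
\]
At this zero $G_1=\partial_1q/(2Q_1)\ne0$. Hence the zero remains non-degenerate when each $L_m$ with $m\ge2$ is replaced by
\[
G_1L_m-G_mL_1=(x_m-a_m)G_1-(x_1-a_1)G_m.
\]
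In the blocks $(x,\lambda)$, every polynomial of the new system has multi-degree at most $(d,1)$, except for $L_1$, which has multi-degree at most $2(d,1)$. Lemma \ref{lem:count} gives $\nu\le2\binom{k+\ell-1}{k}d^k$, and Proposition \ref{prop:morse} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
We show that $b(V\cap B)\le\beta_\ell$ for every ball $B$. Note that $\binom k\kk\le k^\kappa$. If $\ell\ge k$, then $\beta\le\frac12\,4^kk^\kappa D\le\beta_\ell$, and \S\ref{subsec:multi} suffices.

In general, introduce a new block $\lambda_1,\ldots,\lambda_\ell$. Each critical point of $F$ gives a non-degenerate zero of the system
\[
\lambda_j-Q_j\quad(1\le j\le\ell),\qquad x_m-a_m+M\sum_j\lambda_j\,\partial_mQ_j\quad(1\le m\le k).
\]
Put $\ee=(d_1,\ldots,d_{p-1},1,1)$. The $k_p$ polynomials for which $x_m$ lies in the quadratic block have multi-degree at most $\ee$. The other $\ell+\kappa$ have multi-degree at most $2\ee$. By Lemma \ref{lem:count},
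\[
\nu\le2^{\ell+\kappa}\binom{k+\ell}{\ell}\binom k\kk D\le(2k+2)^\ell(2k)^\kappa D.
\]
For $\ell\le k$ this is $2\beta_\ell$, and $\beta_\ell$ is an integer. So Proposition \ref{prop:morse} proves (1). Part (2) follows from Proposition \ref{prop:cut}, with $\gamma_\emptyset=1$ and $\gamma_J=\beta_{|J|}$ otherwise.

For (3), let $J\neq\emptyset$ index $j_1$ polynomials of the first kind and $j_2$ of the second. If $j_1>\kappa$, the set in \eqref{eqn:gamma} is empty for almost every $t$, and we take $\gamma_J=0$. Otherwise we replace the first $j_1$ equations by the sum of their squares. This doubles $d_1,\ldots,d_{p-1}$, so we may take $\gamma_J=2^\kappa\beta_{j_2+1}$.
\end{proof}

\section{Varieties defined by two polynomials of different degrees}\label{sec:two}

The function $F$ also gives the other principal result of \cite{BR}. We follow that paper in keeping critical points out of a thin neighborhood of the hypersurface of lower degree.

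\begin{theorem}\label{thm:two}
Let $k\ge2$ and $2\le d_1\le d_2$. Let $Q_1\ne0$ and $Q_2$ have total degrees at most $d_1$ and $d_2$. Then $b(\ZZ(Q_1,Q_2))$ is at most
\[
\Gamma(d_1,d_2)=\min\bigl\{(k+1)(k+2)\,d_1d_2(d_2-1)^{k-2},\ \ 2d_1(d_1+2d_2-2)^{k-1}\bigr\}.
\]
\end{theorem}

\begin{remark}
The bound in \cite[Theorem 32]{BR} is larger than
\[
\binom{k+1}{2}d_1(d_1-1)^{k-1}+4\binom{k+1}{3}d_1d_2(d_2-1)^{k-2}.
\]
This is at least the first entry of $\Gamma$ when $k\ge4$. Expanding and using $d_1\le d_2$ shows that it is at least the second entry when $k=2,3$.
\end{remark}

We use the Morse inequality for manifolds with boundary \cite{Braess}, in the following form. Let $F$ be a smooth function on a manifold $W$ with boundary. Suppose that $U=\{F\le c\}$ is compact, that $dF\ne0$ on $U$, and that $F|_{\partial W}$ is a Morse function with regular value $c$. Then $b(U)$ is at most the number of critical points of $F|_{\partial W}$.

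\begin{proof}[Proof of Theorem \ref{thm:two}]
Fix a ball $B$, put $X=\ZZ(Q_1,Q_2)\cap B$, and let $N\supset X$ be given by Lemma \ref{lem:sandwich}. Apply Lemma \ref{lem:approx} to $\{Q_2\}$ and the open set $N\cup\{Q_1\ne0\}$. We obtain $F=|x-a|^2+MQ_2^2$, with $X\subset\{F\le c\}$ and $\{F\le c\}\cap\ZZ(Q_1)\subset N$. Put
\[
\Psi(x,\mu)=\bigl(x+MQ_2\nabla Q_2+\mu\nabla Q_1,\ Q_1\bigr).
\]
By Remark \ref{rem:avoid} and the theorems of Sard and Fubini, we can choose $a$ so that $\nabla F\ne0$ on $\ZZ(Q_1)$ and $(a,t)$ is a regular value of $\Psi$ for almost every $t$.

Let $W=\{|Q_1|\le\theta\}$ and $U=W\cap\{F\le c\}$. For small $\theta>0$, compactness gives $X\subset U\subset N$ and $\nabla F\ne0$ on $U$. Choose such a $\theta$ for which $\pm\theta$ are regular values of $Q_1$ and $(a,\pm\theta)$ are regular values of $\Psi$. The equations $\Psi=(a,\pm\theta)$ are the Lagrange equations for $F|_{\partial W}$, so this restriction is a Morse function. Lower $c$ slightly to a regular value. Then $b(X)\le b(U)$ is at most the number of solutions of the two systems $\Psi=(a,\pm\theta)$.

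We count these solutions in two ways. First, add a variable $\lambda$ and write each system as
\[
Q_1=\pm\theta,\qquad\lambda=Q_2,\qquad x-a+M\lambda\nabla Q_2+\mu\nabla Q_1=0.
\]
Apply Lemma \ref{lem:count} with blocks $x$ and $(\lambda,\mu)$, with $\ee=(d_2-1,1)$, and with weights $\frac{d_1}{d_2-1},\frac{d_2}{d_2-1},1,\ldots,1$. Each system has at most $\binom{k+2}{2}d_1d_2(d_2-1)^{k-2}$ solutions.

Second, rotate the coordinates so that $\partial_1Q_1\ne0$ at these finitely many solutions, and eliminate $\mu$. They become non-degenerate zeros of
\[
Q_1\mp\theta,\qquad\partial_1Q_1\,\partial_mF-\partial_mQ_1\,\partial_1F\quad(2\le m\le k).
\]
By Lemma \ref{lem:count}, each system has at most $d_1(d_1+2d_2-2)^{k-1}$ of them. Hence $b(X)\le\Gamma(d_1,d_2)$ for every $B$, and we take $B$ large.
\end{proof}

\begin{remark}
Let $Z$ have dimension $k'<k$ and be defined by polynomials of degree at most $d_1$. Let the polynomials in $\cP$ have degree at most $d_2\ge d_1$. After forming two sums of squares, we can take $\gamma_J=\Gamma(2d_1,2d_2)$ in Proposition \ref{prop:cut}. This gives
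\[
\sum_\sigma b_i(Z\cap\RR(\sigma))\le O(1)^ks^{k'-i}d_1d_2^{k-1},
\]
as in \cite[Theorem 31]{BR}.
\end{remark}

\section{Remaining questions}\label{sec:open}

We have not recovered two further groups of statements in \cite{BR}.

\begin{enumerate}
\item For $\ell$ quadrics in projective space, \cite[Theorems 17 and 25]{BR} give bounds of order $k^{\ell-1}$. Theorem \ref{thm:quadratic} concerns affine space and gives order $k^\ell$. Can the projective bounds be obtained by counting real critical points?

\item In \cite[Theorems 14 and 15]{BR}, each polynomial has its own degree in each variable. Theorem \ref{thm:main} applies with $p=k$, taking $d_r$ to be the largest degree in the $r$-th variable, but it does not reproduce the alternating sums of mixed volumes stated there. Those sums appear to be missing factorials: as printed, they give the bound $3$ for the curve $(x_1^2-1)(x_2^2-1)=\eps$, which has $b=6$ for small $\eps>0$. Is there an equally short proof of a mixed volume bound?
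\end{enumerate}

\end{document}
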